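\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bpartial{{\bar\partial}}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\R{\mathfrak R}
\def\B{\mathfrak B}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ld}{Ld}

\begin{document}
\pagestyle{plain}

\title{Leading monomials and invariant theory of arc spaces:
a short proof for the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linshaw and Song extended the first and second fundamental theorems for the
symplectic group to arc spaces, in every characteristic, and gave a standard
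monomial basis of the invariant ring. We give a short, elementary proof of all
three results. It uses no straightening relations, no slice theorem and no
classical invariant theory. The main step shows directly that the leading
monomial of every invariant is standard, by looking at two columns at a time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariant theory}
Let $K$ be an algebraically closed field of any characteristic. Fix $p\geq1$
and an even integer $h\geq2$. The group $G=Sp_h(K)$ acts on
$V=(K^{\oplus h})^{\oplus p}$, whose points we write as $p\times h$ matrices
$(a_{ul})$. The symplectic products of the $p$ vectors,
\begin{equation}\label{eq:X}
X_{uv}=\sum_{i=1}^{h/2}(a_{u,2i-1}\,a_{v,2i}-a_{v,2i-1}\,a_{u,2i}),
\end{equation}
form an alternating matrix $X$. The first fundamental theorem says that they
generate $K[V]^G$. The second says that the Pfaffians of the principal
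submatrices of $X$ of size $h+2$ generate their relations. Thus $V/\!\!/G$ is
the subscheme $Pf_{h+2}$ of the space of alternating matrices cut out by these
Pfaffians. Weyl \cite{W} proved this in characteristic zero, and De Concini and
Procesi \cite{DCP} proved it in general by means of standard monomials.

\subsection{Arc spaces}
The arc space $J_\infty(Y)$ of an affine $K$-scheme $Y$ represents the functor
$S\mapsto Y(S[[t]])$ on $K$-algebras. Its coordinate ring is found by replacing
each coordinate $y$ with a series $y(t)=\sum_{k\geq0}y^{(k)}t^k$. For a
polynomial $F$ in the coordinates, let $\bpartial^kF$ be the coefficient of
$t^k$ after this replacement. Equations $F=0$ for $Y$ then give the equations
$\bpartial^kF=0$, $k\geq 0$, for $J_\infty(Y)$. In particular
$K[J_\infty(V)]=K[a^{(k)}_{ul}]$. The group $J_\infty(G)$ acts on this ring and
fixes the elements $X^{(k)}_{uv}=\bpartial^kX_{uv}$.

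\subsection{Standard monomials for arc spaces}
Let $(x_{uv})$ be the generic alternating $p\times p$ matrix, and put
$$\R=\Z[x^{(k)}_{uv}\mid 1\leq u<v\leq p,\ k\geq0].$$
For even $r\geq2$ and $u_1<\dots<u_r$, write $|u_r,\dots,u_1|$ for the Pfaffian
of the principal submatrix with these indices. Let $\cJ$ be the set of all
elements $\bpartial^k|u_r,\dots,u_1|$ of $\R$. We call $r$ the \emph{size} of
such an element, and write $\cJ_h$ for the set of those of size at most $h$.
Let $\R[h+2]$ be the ideal generated by those of size $h+2$, and let
$\R_h=\R/\R[h+2]$. Then $\R_h\otimes_\Z K=K[J_\infty(Pf_{h+2})]$.

Linshaw and Song \cite{LS} singled out certain products of elements of $\cJ$ as
\emph{standard}; their definition is recalled in Section \ref{sec:standard}.
The two theorems and the corollary below are theirs. Our purpose is to give a
simpler proof.

\begin{thm}\label{thm:standard}
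The standard monomials of $\cJ_h$ form a $\Z$-basis of $\R_h$, and hence a
$K$-basis of $K[J_\infty(Pf_{h+2})]$.
\end{thm}

\subsection{Application in invariant theory}
The main theorem is the following.

\begin{thm}\label{thm:main}
Let $K$, $p$ and $h$ be as above.
\begin{enumerate}
\item The elements $X^{(k)}_{uv}$, for $u<v$ and $k\geq0$, generate
$K[J_\infty(V)]^{J_\infty(G)}$.
\item Their ideal of relations is generated by the elements
$\bpartial^k|u_{h+2},\dots,u_1|$, for $k\geq0$ and
$1\leq u_1<\dots<u_{h+2}\leq p$.
\item The standard monomials of $\cJ_h$, evaluated at
$x^{(k)}_{uv}=X^{(k)}_{uv}$, form a $K$-basis of
$K[J_\infty(V)]^{J_\infty(G)}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:quot}
The scheme $J_\infty(Pf_{h+2})$ is integral, and the natural morphism
$J_\infty(V)/\!\!/J_\infty(G)\to J_\infty(V/\!\!/G)$ is an isomorphism.
\end{cor}

For $K=\mathbb C$ and $p\leq h+2$, this isomorphism goes back to Linshaw,
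Schwarz and Song \cite{LSS}. The proof of the general case in \cite{LS}, which
is the only earlier one we know, has three parts. Leading monomials show that
the standard monomials are independent. A long straightening argument, based on
quadratic relations among derivatives of Pfaffians, shows that they span
$\R_h$. Finally, $\R_h\otimes K$ is identified with the invariant ring by
localization, the classical theorems, and the \'etale slice theory of Bardsley
and Richardson \cite{BR}.

We keep the first part, which is reproved as Lemma \ref{lem:leading}. We
replace the other two by a single statement, Lemma \ref{lem:key}: \emph{the
leading monomial of every invariant is standard}. This gives (1) and (3) at
once. Applied to $Sp_{2p}$, where there are no relations, it also gives (2) and
Theorem \ref{thm:standard}. The lemma is proved in Sections \ref{sec:bounded}
and \ref{sec:key}. The new ingredient is a weak form of invariance, which we
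call boundedness. Unlike invariance, it survives when the first row of a
tableau is removed.

Several other ideas below have precedents, although no result of the papers
cited is assumed. Subtracting leading terms is the usual method of sagbi bases,
which Sottile and Sturmfels \cite{SS} applied to maximal minors of polynomial
matrices; see \cite{FM,M} for minors of several sizes. Restricting to a
subspace and then dividing by an extremal coordinate is in the spirit of Hodge
\cite{H}. Lemma \ref{lem:top} is an elementary instance of the contraction of a
reductive group action \cite{P,Gr}. Filtrations of this kind are used for
current groups in \cite{FKM}, and in Nichols's recent first fundamental theorem
for $SO_n(\mathbb C[[t]])$ \cite{N}. Nichols also fixes all but two
coordinates, as we do in Section \ref{sec:key}, but then relies on a
presentation of fusion products.

\section{Standard monomials}\label{sec:standard}

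\subsection{Generators}
For $J=\bpartial^k|u_r,\dots,u_1|\in\cJ$, let $\cE(J)$ be the finite set of
lists
$$E=|(v_r,k_r),\dots,(v_1,k_1)|,$$
where $v_1,\dots,v_r$ is a permutation of $u_1,\dots,u_r$ and the $k_l\geq0$
have sum $k$. We encode a pair $(u,k)$ by the positive integer $u+pk$, and put
$E(l)=v_l+pk_l$. The lists that occur are then all the lists of positive even
length whose entries are positive integers, pairwise incongruent modulo $p$.
Two of them lie in the same set $\cE(J)$ exactly when they have the same set of
residues and the same sum. All congruences below are modulo $p$.

\subsection{Ordering}
A \emph{row} is a map $E:\{1,\dots,h\}\to\Z_{>0}\cup\{\infty\}$. A list of
length $r\leq h$ is regarded as a row by setting $E(l)=\infty$ for $l>r$. We
write
\begin{itemize}
\item $E\leq F$ if $E(l)\leq F(l)$ for all $l$;
\item $E\prec F$ if $E\neq F$ and $E(l)<F(l)$ for the largest $l$ at which they
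differ.
\end{itemize}
The second order is total, and $E\leq F$ implies $E\preceq F$. Throughout,
$E_0$ is the row all of whose entries are $1$.

\subsection{Standard monomials}

\begin{defn}\label{def:standard}
An ordered product $J_1\cdots J_m$ of elements of $\cJ_h$, with $m\geq0$, is
\emph{standard} if there are rows $E_1,\dots,E_m$ such that each $E_q$ is the
$\prec$-largest element of
$$\{E\in\cE(J_q)\mid E_{q-1}\leq E\}.$$
\end{defn}

The product and its rows $E_1\leq\dots\leq E_m$ determine each other, and
enlarging $h$ does not affect whether a product is standard. This is the
definition of \cite[Section 2]{LS}: under our encoding, $\leq$ is the partial
order used there, and $\prec$ agrees on each $\cE(J)$ with the total order used
there.

We need a test for standardness which involves only two columns at a time.
Given rows $F\leq E$, say that $E$ is \emph{tight over} $F$ if
\begin{equation}\label{eq:tight}
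\text{for $i<j$ with $E(j)<\infty$, no integer in $[F(i),E(i)]$ is congruent
to $E(j)$.}
\end{equation}
This resembles the condition on triples of cells in the work of Haglund, Haiman
and Loehr \cite{HHL}.

\begin{lemma}\label{lem:tight}
Let $J\in\cJ_h$, let $F$ be a row, and let $C=\{E\in\cE(J)\mid F\leq E\}$. An
element of $C$ which is tight over $F$ is the $\prec$-largest element of $C$.
\end{lemma}

\begin{proof}
We show that the largest element $E$ of $C$ is tight, and that $C$ has at most
one tight element. Let $r$ be the size of $J$.

Suppose that $i<j\leq r$ and that $n\in[F(i),E(i)]$ is congruent to $E(j)$.
Then $n<E(i)$, since $E(i)\not\equiv E(j)$. Replace $E(i)$ by $n$ and $E(j)$ by
$E(j)+E(i)-n$. This exchanges two residues, preserves the sum and increases the
$j$th entry. It therefore gives a larger element of $C$, a contradiction.

Now suppose that $E',E''\in C$ are distinct and tight. Let $i$ be the least
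index at which they differ, say $E'(i)<E''(i)$. Their sums agree, so $i<r$.
Their sets of residues agree, so $E'(i)\equiv E''(j)$ for some $j$ with
$i\leq j\leq r$. As $E'(i)\in[F(i),E''(i)]$, tightness of $E''$ forces $j=i$.
But then this interval contains $p$ consecutive integers. One of them is
congruent to $E''(r)$, which contradicts tightness.
\end{proof}

\section{A canonical basis}\label{sec:basis}

\subsection{A ring homomorphism}
Let $\B=\Z[a^{(k)}_{ul}\mid 1\leq u\leq p,\ 1\leq l\leq h,\ k\geq0]$, so that
$\B\otimes K=K[J_\infty(V)]$, and define
$$Q_h:\R\to\B,\qquad x^{(k)}_{uv}\mapsto X^{(k)}_{uv}.$$
Let $a_1,\dots,a_h$ be the columns of the matrix $A=(a_{ul}(t))$. In terms of
the standard basis $e_1,\dots,e_p$ of column vectors, \eqref{eq:X} reads
\begin{equation}\label{eq:omega}
\sum_{u<v}X_{uv}(t)\,e_u\wedge e_v=\sum_{i=1}^{h/2}a_{2i-1}\wedge a_{2i}.
\end{equation}
Raise both sides to the power $r/2$, divide by $(r/2)!$, and compare
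coefficients. For $J=\bpartial^k|u_r,\dots,u_1|$ we get the familiar minor
expansion
\begin{equation}\label{eq:minors}
Q_h(J)=\text{the coefficient of $t^k$ in }\sum_I\det A_{\{u_1,\dots,u_r\},I},
\end{equation}
where $I$ runs over the unions of $r/2$ of the pairs $\{2i-1,2i\}$. The sum is
empty if $r>h$. Hence $Q_h$ factors through $\R_h$.

\subsection{Tableaux}
Write $a_l[u+pk]=a^{(k)}_{ul}$ and $a_l[\infty]=1$. For a row $E$, put
$a^E=\prod_l a_l[E(l)]$. By sorting the variables from each column, we can
write any monomial of $\B$ uniquely as
$$a^{E_1}a^{E_2}\cdots,\qquad E_1\leq E_2\leq\cdots,$$
where all entries of $E_q$ are $\infty$ for large $q$. The sequence of rows is
the \emph{tableau} of the monomial. Its \emph{shape} is $(d_1,\dots,d_h)$,
where $d_l$ is the degree in the variables of column $l$. Thus $E_q(l)$ is
finite exactly when $q\leq d_l$.

We compare two monomials first by their shapes, lexicographically starting from
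$d_1$. If the shapes agree, we compare by $\prec$ the first rows at which the
tableaux differ. This order, also written $\prec$, is a well-order, since at
each of the two stages it is the lexicographic order on tuples of nonnegative
integers of a fixed length. (It need not respect multiplication.) Let $\Ld(f)$
be the largest monomial of a nonzero polynomial $f$.

Up to a small change in the order, the next lemma is the one in
\cite[Section 3]{LS}.

\begin{lemma}\label{lem:leading}
Let $J_1\cdots J_m$ be a standard monomial of $\cJ_h$ with rows
$E_1,\dots,E_m$. Then $Q_h(J_1\cdots J_m)$ has leading monomial
$a^{E_1}\cdots a^{E_m}$, with coefficient $\pm1$.
\end{lemma}

\begin{proof}
In \eqref{eq:minors} the largest shape comes from $I=\{1,\dots,r\}$, which
contributes $\sum_{F\in\cE(J)}\pm a^F$. Shapes add under multiplication, so the
part of $Q_h(J_1\cdots J_m)$ of largest shape is
$$\sum_{F_1\in\cE(J_1),\,\dots,\,F_m\in\cE(J_m)}\pm\,a^{F_1}\cdots a^{F_m}.$$
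Suppose that $M=a^{F_1}\cdots a^{F_m}\succeq a^{E_1}\cdots a^{E_m}$. It is
enough to show that $F_q=E_q$ for all $q$.

Assume inductively that $F_i=E_i$ for $1\leq i<q$ and $F_i\geq E_{q-1}$ for
$i\geq q$; this holds for $q=1$. The tableau of $M$ then begins with
$E_1,\dots,E_{q-1},F$, where $F$ is the entrywise minimum of $F_q,\dots,F_m$.
We have
$$E_q\preceq F\leq F_q\preceq E_q,$$
the first inequality by the assumption on $M$ and the last by Definition
\ref{def:standard}. Hence $F=F_q=E_q$, which gives the inductive assumption for
$q+1$.
\end{proof}

Call $f\in\B\otimes K$ an \emph{invariant} if it is fixed by $Sp_h(K[[t]])$.
The following converse will be proved in Section \ref{sec:key}.

\begin{lemma}\label{lem:key}
If $f$ is a nonzero invariant, then $\Ld(f)=a^{E_1}\cdots a^{E_m}$, where
$E_1,\dots,E_m$ are the rows of a standard monomial of $\cJ_h$.
\end{lemma}

\begin{prop}\label{prop:basis}
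Let $\Lambda$ be a subring of $K$. The images under $Q_h$ of the standard
monomials of $\cJ_h$ form a $\Lambda$-basis of the invariants with coefficients
in $\Lambda$.
\end{prop}

\begin{proof}
These images are invariants. By Lemma \ref{lem:leading} they have distinct
leading monomials, with coefficients $\pm1$, so they are independent. Let
$f\neq0$ be an invariant with coefficients in $\Lambda$. By Lemma
\ref{lem:key}, one of the images has the same leading monomial as $f$.
Subtracting a $\Lambda$-multiple of it leaves either zero or an invariant with
a smaller leading monomial. This process stops because $\prec$ is a well-order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
The map $Q_{2p}$ is injective. Indeed, the substitution
$$a_{u,2i-1}(t)\mapsto\delta_{ui},\qquad
a_{u,2i}(t)\mapsto\begin{cases}x_{iu}(t),&i<u,\\0,&i\geq u,\end{cases}
\qquad(1\leq u,i\leq p)$$
sends $X_{uv}(t)$ to $x_{uv}(t)$ for $u<v$, and so is a left inverse. Apply
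Proposition \ref{prop:basis} to $\Z\subset\mathbb C$, with $2p$ in place of
$h$. Since $Q_{2p}(\R)$ consists of invariants, the standard monomials of
$\cJ_{2p}=\cJ$ span $\R$ over $\Z$.

Repeated expansion of a Pfaffian along a row shows that every element of $\cJ$
of size greater than $h$ lies in $\R[h+2]$. So the standard monomials of
$\cJ_h$ span $\R_h$. They are independent in $\R_h$ because their images under
$Q_h$ are independent.
\end{proof}

\section{Application}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:standard} and Proposition \ref{prop:basis} with
$\Lambda=K$, the map $Q_h$ carries the standard monomial basis of
$\R_h\otimes K$ to a basis of the invariants of $Sp_h(K[[t]])$. Its image is
fixed by the group scheme $J_\infty(G)$, whose group of $K$-points is
$Sp_h(K[[t]])$. So the two notions of invariance agree, and
\begin{equation}\label{eq:iso}
Q_h:\R_h\otimes K\longrightarrow K[J_\infty(V)]^{J_\infty(G)}
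\end{equation}
is an isomorphism. This proves (1), (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quot}]
By \eqref{eq:iso}, $K[J_\infty(Pf_{h+2})]$ embeds in a polynomial ring, so it
is a domain. Give $x^{(k)}_{uv}$ and $a^{(k)}_{ul}$ weight $k$. In weight zero,
\eqref{eq:iso} recovers the classical isomorphism $V/\!\!/G\cong Pf_{h+2}$.
Under this identification, \eqref{eq:iso} is the map of coordinate rings
induced by $J_\infty(V)/\!\!/J_\infty(G)\to J_\infty(V/\!\!/G)$.
\end{proof}

\section{Some properties of polynomials in two columns}\label{sec:bounded}

We identify a column $a_l$ with the single series $\sum_{n\geq1}a_l[n]z^n$.
Multiplication by $t$ then becomes multiplication by $z^p$. In this section
there are only two columns, $a=\sum a[n]z^n$ and $b=\sum b[n]z^n$.

\subsection{Bounded polynomials}
For integers $\alpha,\beta\geq1$, let
$$B_{\alpha,\beta}=K\big[\,a[n],\,b[n']\ \big|\ n\geq\alpha,\ n'\geq\beta\,\big].$$
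An element $g=g(a,b)$ of this ring can be evaluated on any pair of series
divisible by $z^\alpha$ and $z^\beta$ respectively, with coefficients in any
$K$-algebra. If $\alpha'\geq\alpha$ and $\beta'\geq\beta$, the
\emph{restriction} of $g$ to $B_{\alpha',\beta'}$ is obtained by setting the
variables not in that ring equal to zero.

For $s\geq0$, take series with independent indeterminate coefficients
$$y=\sum_{n\geq\alpha}y[n]z^n,\qquad b=\sum_{n\geq\beta}b[n]z^n,\qquad
w=\sum_{n\geq\max(\alpha,\,\beta-ps)}w[n]z^n,$$
and put $w[n]=0$ for all smaller $n$. With one more indeterminate $\eps$,
define
$$\phi_s(g)=g(w+\eps y,\ b+\eps^{-1}t^sw),\qquad g\in B_{\alpha,\beta}.$$
Then $\phi_s$ is a homomorphism from $B_{\alpha,\beta}$ to a ring of Laurent
polynomials in $\eps$ over a domain.

\begin{defn}
An element $g$ is \emph{bounded in $B_{\alpha,\beta}$} if, for every $s\geq0$,
no negative power of $\eps$ occurs in $\phi_s(g)$.
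\end{defn}

\begin{lemma}\label{lem:bounded}
Boundedness has the following properties.
\begin{enumerate}
\item Let $g\in B_{1,1}$ satisfy $g(a,b+ct^sa)=g(a,b)$ for all $s\geq0$, where
$c$ is an indeterminate. Then $g$ is bounded in $B_{1,1}$.
\item If $g$ is bounded in $B_{\alpha,\beta}$, then its restriction to
$B_{\alpha',\beta'}$ is bounded in $B_{\alpha',\beta'}$.
\item If $g\in B_{\alpha,\beta}$ and $a[\alpha]\,b[\beta]\,g$ is bounded in
$B_{\alpha,\beta}$, then so is $g$.
\item Suppose $\beta=\alpha+ps$ with $s\geq0$. If $g$ is bounded in
$B_{\alpha,\beta}$ and divisible by $b[\beta]$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking $c=-\eps^{-1}$ gives $\phi_s(g)=g(w+\eps y,\ b-t^sy)$.

(2) The expression $\phi_s$ for the restriction is obtained from $\phi_s(g)$ by
setting some initial coefficients of $y$, $b$ and $w$ equal to zero.

(3) We have
$$\phi_s(a[\alpha]\,b[\beta])=\big(w[\alpha]+\eps\,y[\alpha]\big)
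\big(b[\beta]+\eps^{-1}w[\beta-ps]\big).$$
At least one of $w[\alpha]$ and $w[\beta-ps]$ is nonzero, so the lowest
exponent of $\eps$ in this product is at most $0$. Lowest exponents add under
multiplication. A negative power of $\eps$ in $\phi_s(g)$ would therefore give
one in $\phi_s(a[\alpha]\,b[\beta]\,g)$.

(4) Set $y=0$ in $\phi_s(g)$. The result $g(w,b+\eps^{-1}t^sw)$ is a polynomial
in $\eps^{-1}$. By boundedness it equals its constant term $g(w,b)$. It is also
divisible by $b[\beta]+\eps^{-1}w[\alpha]$, which has degree one in
$\eps^{-1}$. Hence $g(w,b)=0$. Here $w$ is the generic series divisible by
$z^\alpha$, so $g=0$.
\end{proof}

\begin{remark}
The term $\eps y$ is what makes (3) true. Without it, the definition would only
ask that each restriction of $g$ be fixed by the substitutions
$b\mapsto b+ct^sa$ that are defined on it. For $p\geq2$, the element
$a[1]\,b[2]^2$ of $B_{1,2}$ has this weaker property, but $b[2]$ does not.
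\end{remark}

\subsection{Leading monomials}
Write a monomial in $a$ and $b$ as $\prod_{q\geq1}a[\alpha_q]\,b[\beta_q]$,
where both sequences of indices are weakly increasing and eventually $\infty$.
Among monomials of a fixed bidegree, the order of Section \ref{sec:basis} is
the lexicographic order of the words $\beta_1\alpha_1\beta_2\alpha_2\cdots$.

\begin{lemma}\label{lem:two}
Let $\alpha_0\leq\beta_0$, and let $g$ be nonzero, bihomogeneous and bounded in
$B_{\alpha_0,\beta_0}$. Write $\Ld(g)=\prod_{q\geq1}a[\alpha_q]\,b[\beta_q]$.
For every $q\geq1$ with $\beta_q<\infty$, we have $\alpha_q<\beta_q$, and no
integer in $[\alpha_{q-1},\alpha_q]$ is congruent to $\beta_q$.
\end{lemma}

\begin{proof}
We use induction on the degree of $g$ in $b$. In degree zero there is nothing
to prove, so assume $\beta_1<\infty$.

Let $n$ be the least integer with $n\geq\alpha_0$ and $n\equiv\beta_1$. Since
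$\beta_1\geq\beta_0\geq\alpha_0$, we have $n\leq\beta_1$. By the maximality of
$\Ld(g)$, every monomial of $g$ contains a variable $b[n']$ with
$n'\leq\beta_1$. So the restriction of $g$ to $B_{n,\beta_1}$ is divisible by
$b[\beta_1]$. By Lemma \ref{lem:bounded}(2) and (4), this restriction is zero.
Thus $\Ld(g)\notin B_{n,\beta_1}$, which means that $\alpha_1<n$. This proves
both assertions for $q=1$.

Next, a monomial of $g$ that lies in $B_{\alpha_1,\beta_1}$ has first row
entrywise at least that of $\Ld(g)$. By maximality, the two first rows are
equal. So the restriction of $g$ to $B_{\alpha_1,\beta_1}$ has the form
$a[\alpha_1]\,b[\beta_1]\,g'$, and the tableaux of the monomials of $g'$ are
obtained by deleting this common first row. In particular
$\Ld(g')=\prod_{q\geq2}a[\alpha_q]\,b[\beta_q]$. By Lemma \ref{lem:bounded}(2)
and (3), $g'$ is bounded in $B_{\alpha_1,\beta_1}$. Since $\alpha_1<\beta_1$,
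the inductive hypothesis applies to $g'$ and gives the assertions for $q\geq2$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Let $f$ be a nonzero invariant. Let $d$ be the shape of $\Ld(f)$, and let $f^+$
be the sum of the terms of $f$ of shape $d$.

\begin{lemma}\label{lem:top}
We have $d_{2i-1}=d_{2i}$ for all $i$. For $i<j$, $s\geq0$ and an indeterminate
$c$, the substitution $\sigma:a_j\mapsto a_j+ct^sa_i$ fixes $f^+$.
\end{lemma}

\begin{proof}
The group $Sp_h(K[[t]])$ acts by those $K[[t]]$-linear changes of the columns
which preserve the formal expression $\sum_i a_{2i-1}\wedge a_{2i}$. One such
change multiplies $a_{2i-1}$ by $\lambda\in K^\times$ and $a_{2i}$ by
$\lambda^{-1}$. As $K$ is infinite, this gives $d_{2i-1}=d_{2i}$.

Let $l\mapsto l'$ be the involution $(1\,2)(3\,4)\cdots(h-1\ h)$. If $j=i'$,
let $\tau$ be the identity. Otherwise $i,j,i',j'$ are distinct and $i'<j'$, and
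we let $\tau$ be the substitution
$$a_{i'}\mapsto a_{i'}+(-1)^{i+j}ct^sa_{j'}.$$
In both cases $\tau^{-1}\sigma$ is symplectic for every $c\in K$. So
$\sigma f=\tau f$, identically in $c$.

The substitution $\tau$ can only move degree to a later column, so every term
of $\tau f$ has shape at most $d$. For $k\geq1$, let $d^{(k)}$ be obtained from
$d$ by adding $k$ to $d_i$ and subtracting $k$ from $d_j$. The terms of
$\sigma f$ of shape $d^{(k)}$ and degree $k$ in $c$ are exactly the terms of
$\sigma f^+$ of degree $k$ in $c$. They vanish because $d^{(k)}>d$. Hence
$\sigma f^+=f^+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $E_1\leq\dots\leq E_m$ be the rows of the tableau of $\Ld(f)=\Ld(f^+)$ that
have a finite entry. Fix $i<j$, and factor $\Ld(f)=MN$, where $M$ involves only
columns $i$ and $j$, and $N$ involves only the others. Regard $f^+$ as a
polynomial in the other columns, and let $g(a_i,a_j)$ be the coefficient of
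$N$.

The polynomial $g$ is bihomogeneous. Tableaux that agree outside columns $i$
and $j$ are compared by these two columns alone, so $\Ld(g)=M$. By Lemma
\ref{lem:top} and Lemma \ref{lem:bounded}(1), $g$ is bounded in $B_{1,1}$, with
$a=a_i$ and $b=a_j$. Lemma \ref{lem:two} now shows that if $E_q(j)$ is finite,
then so is $E_q(i)$, and no integer in $[E_{q-1}(i),E_q(i)]$ is congruent to
$E_q(j)$. In particular $E_q(i)\not\equiv E_q(j)$.

This holds for all $i<j$. So the finite entries of $E_q$ fill an initial
segment $1,\dots,r$ of the columns and are pairwise incongruent. The number $r$
is even because $d_{2i-1}=d_{2i}$ for all $i$. Hence $E_q\in\cE(J_q)$ for some
$J_q\in\cJ_h$, and $E_q$ is tight over $E_{q-1}$. By Lemma \ref{lem:tight}, the
product $J_1\cdots J_m$ is standard, with rows $E_1,\dots,E_m$.
\end{proof}

\end{document}
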